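\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Lab}{L^{\mathrm{ab}}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\bx}{\mathbf{x}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Tiles and separated graphs]{Tiles, convex subshifts, and induced ideals of tame separated graph algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ara and Lolk proved that every convex subshift of finite type is Kakutani equivalent to the partial action of a finite bipartite separated graph. We give a short proof, which treats the allowed balls as tiles and needs no reduction to the $1$-step case. The resulting graph has at most two colours at each vertex. We also give a direct proof of their description of the induced ideals of the tame graph algebras by means of the separated Bratteli diagram, without using the type semigroup.
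\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Ara and Exel \cite{AE} attached to each finite bipartite separated graph $(E,C)$ a partial action $\theta^{(E,C)}$ of a free group on a compact space $\Omega(E,C)$. Its algebraic, full and reduced crossed products are the tame graph algebras $\Lab_K(E,C)$, $\mathcal O(E,C)$ and $\mathcal O^r(E,C)$. The points of $\Omega(E,C)$ are rooted labelled trees, and the group acts by moving the root. Ara and Lolk \cite{AL} introduced \emph{convex subshifts} as the general systems of this kind. Their representation theorem \cite[Theorem 3.25]{AL} states that every convex subshift of finite type is Kakutani equivalent to some $\theta^{(E,C)}$. Our main purpose is to simplify its proof.

The argument in \cite{AL} first develops a theory of higher ball subshifts. It shows that these reduce the radius of the forbidden balls and preserve the groupoid \cite[3.14--3.20]{AL}. The resulting $1$-step subshift is then recoded once more and compared with a graph. We go from the given subshift to a graph in one step (Theorem~\ref{thm:rep}). The allowed balls are used as tiles, two tiles fit together when they agree on their overlap, and the graph records which tile has which overlap. The theory of higher ball subshifts is replaced by one induction on word length (Lemma~\ref{lem:tile}). We also obtain $|C_u|\le 2$ for every vertex $u$, which the graph of \cite{AL} does not satisfy in general.

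The other principal result of \cite{AL} is the chain of lattice isomorphisms
\[
\Ind(\Lab_K(E,C))\cong\Ind(\mathcal O(E,C))\cong\Ind(\mathcal O^r(E,C))\cong\mathcal H(F_\infty,D^\infty),
\]
which describes the induced ideals by the hereditary saturated sets of the separated Bratteli diagram \cite[Theorem 4.7]{AL}. It is deduced there from the computation of the type semigroup in \cite[Theorem 7.4]{AE}, together with the refinement property. We prove it by matching hereditary saturated sets directly with open invariant sets (Theorem~\ref{thm:ideals}). The proof of Theorem~\ref{thm:rep} quotes no result at all. That of Theorem~\ref{thm:ideals} quotes only general facts about ideals and quotients of partial crossed products.

The ingredients have clear precedents. Coding by overlapping blocks is classical \cite[Chapter 2]{LM}, and so is the use of Wang tiles on groups; see for instance \cite{HM}. Our tiles and overlaps correspond to the round and semi-round graphs in Kapovich's work on subset currents \cite[Section 3]{Kap}, and the monoid relations of our graph amount to his switch conditions. Two-coloured separated graphs are attached to monoid presentations in \cite[Section 4]{AE}, and to local homeomorphisms in \cite{AC}. From \cite{AL} we keep the idea of replacing each letter by a path of length two, and the homomorphism which undoes this. The systems of Section~\ref{sect:ideals} are the $(E,C)$-dynamical systems of \cite{AE} with the topology forgotten, and the argument there follows the familiar pattern for ordinary graphs \cite{BPRS}. See \cite{Ara} for a recent survey. We are not aware of published proofs of the two theorems other than those in \cite{AL}.

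\bigskip

\textbf{Contents.} Section~\ref{sect:prels} fixes the terminology. Section~\ref{sect:convex} proves the representation theorem, and Section~\ref{sect:ideals} determines the induced ideals. The last two sections are independent of each other.

\section{Preliminary definitions}\label{sect:prels}

We follow the conventions of \cite{AL}, so words are read from right to left. For a finite set $A$, we write $\F(A)$ for the free group on $A$ and call the elements of $A\sqcup A^{-1}$ \emph{letters}.

\begin{definition}
Let $\mathcal C(A)\subset\{0,1\}^{\F(A)}$ be the compact space of those subsets $\xi\subset\F(A)$ which contain $1$ and are \emph{convex}, meaning that every right segment of a reduced word in $\xi$ lies in $\xi$. A word $\alpha$ acts on $\xi$ when $\alpha\in\xi$, and then $\alpha.\xi:=\xi\alpha^{-1}$. A \emph{convex subshift} is the restriction of this partial action to a closed invariant subset $\Omega$. We write
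\[
\xi^n:=\{\alpha\in\xi : |\alpha|\le n\},\qquad
\xi_\alpha:=\{\text{letters } a : a\alpha\in\xi\}
\]
for the \emph{$n$-ball} of $\xi$ and the \emph{local configuration} at $\alpha\in\xi$.

The subshift is of \emph{finite type} if there are finitely many radii $n_i$ and balls $B_i$ such that $\Omega$ consists of all $\xi$ with $(\alpha.\xi)^{n_i}\ne B_i$ for all $i$ and all $\alpha\in\xi$. In that case, choose $R\ge1$ with $R\ge n_i$ for all $i$, and put $\mathcal B:=\{\xi^R:\xi\in\Omega\}$. Since an $R$-ball determines the smaller balls,
\begin{equation}\label{eq:step}
\Omega=\{\xi\in\mathcal C(A) : (\alpha.\xi)^R\in\mathcal B\text{ for all }\alpha\in\xi\}.
\end{equation}
\end{definition}

\begin{definition}
For a convex subshift $\Omega$ and a clopen set $Y\subset\Omega$, the groupoid of the action restricted to $Y$ is
\[
\mathcal G(Y):=\{(\alpha,\xi) : \xi\in Y,\ \alpha\in\xi,\ \alpha.\xi\in Y\}\subset\F(A)\times Y,
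\]
with product $(\beta,\alpha.\xi)(\alpha,\xi)=(\beta\alpha,\xi)$. The set $Y$ is \emph{full} if it meets every orbit. Two convex subshifts are \emph{Kakutani equivalent} if they have full clopen subsets with isomorphic topological groupoids.
\end{definition}

\begin{definition}\label{def:itinerary}
Suppose that each letter $a$ acts on a set $W$ by a partial bijection $p\mapsto a\cdot p$, with $a^{-1}$ acting as its inverse. Reduced words then act by composition. The \emph{itinerary} of $p\in W$ is
\[
\iota(p):=\{\alpha\in\F(A):\alpha\cdot p\text{ is defined}\}\in\mathcal C(A).
\]
It satisfies
\begin{equation}\label{eq:equiv}
\iota(\alpha\cdot p)=\alpha.\iota(p)\qquad(\alpha\in\iota(p)).
\end{equation}
Indeed, it suffices to see that $\beta$ acts on $a\cdot p$ exactly when $\beta a$ acts on $p$. This is the definition if $\beta a$ is reduced, and otherwise it follows from $a^{-1}\cdot(a\cdot p)=p$.
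\end{definition}

\begin{definition}[\cite{AE,AL}]
A \emph{finite bipartite separated graph} $(E,C)$ is a finite graph with $E^0=E^{0,0}\sqcup E^{0,1}$, $r(E^1)=E^{0,0}$ and $s(E^1)=E^{0,1}$, together with a partition $C_u$ of $r^{-1}(u)$ into non-empty sets (\emph{colours}) for each $u\in E^{0,0}$. A \emph{transversal at $u$} is a set $\bx\subset r^{-1}(u)$ containing exactly one edge from each $X\in C_u$.

The partial action $\theta^{(E,C)}$ is the convex subshift $\Omega(E,C)\subset\mathcal C(E^1)$ of those $\eta$ whose local configurations are all of one of the following forms:
\begin{enumerate}
\item[(c1)] $s^{-1}(v)$, for some $v\in E^{0,1}$;
\item[(c2)] $\{x^{-1}:x\in\bx\}$, for a transversal $\bx$ at some $v\in E^{0,0}$.
\end{enumerate}
We write $\Omega(E,C)_v$ for the clopen set of those $\eta$ whose local configuration at $1$ belongs to the vertex $v$ in this sense.
\end{definition}

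\section{Convex subshifts of finite type}\label{sect:convex}

Let $\Omega\subset\mathcal C(A)$ be of finite type, with $R$ and $\mathcal B$ as in \eqref{eq:step}. We call the elements of $\mathcal B$ \emph{tiles}. For now we assume that $\{1\}\notin\Omega$, so that every tile contains a letter.

\begin{construction}\label{con:graph}
The \emph{face} of a tile $B$ in the direction of a letter $a\in B$ is the triple
\[
f(B,a):=\big(B^{R-1},\,a,\,(a.B)^{R-1}\big).
\]
The \emph{opposite} of a triple $f=(P,a,Q)$ is $\bar f:=(Q,a^{-1},P)$, and it is different from $f$. If $a\in\xi\in\Omega$, then $f(\xi^R,a)=(\xi^{R-1},a,(a.\xi)^{R-1})$, and hence
\begin{equation}\label{eq:match}
f\big((a.\xi)^R,a^{-1}\big)=\overline{f(\xi^R,a)}.
\end{equation}
In particular, the opposite of a face is a face. Define a finite bipartite separated graph $(E,C)$ as follows:
\begin{itemize}
\item $E^{0,1}$ is the set of tiles, and $E^{0,0}$ is the set of pairs $\{f,\bar f\}$ of opposite faces;
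\item for each tile $B$ and each letter $a\in B$, there is an edge $[B,a]$ from $B$ to the pair containing $f(B,a)$;
\item $C_{\{f,\bar f\}}:=\{X_f,X_{\bar f}\}$, where $X_f:=\{[B,a]:f(B,a)=f\}$.
\end{itemize}
Put $Y:=\bigsqcup_{B\in\mathcal B}\Omega(E,C)_B$, and write $B(\eta)=B$ when $\eta\in\Omega(E,C)_B$.

We let the letters of $A\sqcup A^{-1}$ act on $Y$. Let $\eta\in Y$ and $B=B(\eta)$. A letter $a$ will act on $\eta$ exactly when $a\in B$. In that case $[B,a]\in\eta$ by (c1). By (c2), the local configuration at $[B,a]$ is $\{[B,a]^{-1},[B',a^{-1}]^{-1}\}$ for a unique tile $B'$, and $f(B',a^{-1})=\overline{f(B,a)}$. Set
\begin{equation}\label{eq:move}
a\cdot\eta:=\big([B',a^{-1}]^{-1}[B,a]\big).\eta .
\end{equation}
Then $a\cdot\eta$ lies in $Y$ and has tile $B'$, and $a^{-1}\cdot(a\cdot\eta)=\eta$. Comparing the two opposite faces gives
\begin{equation}\label{eq:overlap}
B(a\cdot\eta)^{R-1}=\big(a.B(\eta)\big)^{R-1}.
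\end{equation}
Let $\varphi\colon Y\to\mathcal C(A)$ be the itinerary map of this action.
\end{construction}

The key point is that each tile correctly predicts the itinerary around it.

\begin{lemma}\label{lem:tile}
We have $\varphi(\eta)^R=B(\eta)$ for every $\eta\in Y$.
\end{lemma}

\begin{proof}
We show that $\alpha\in\varphi(\eta)\Leftrightarrow\alpha\in B(\eta)$ for all $\eta\in Y$, by induction on $|\alpha|\le R$. This is clear for $\alpha=1$, so let $\alpha=\beta a$ be reduced. If $a\notin B(\eta)$, then both sides fail. If $a\in B(\eta)$, then the inductive hypothesis and \eqref{eq:overlap} give
\[
\beta a\in\varphi(\eta)\iff\beta\in\varphi(a\cdot\eta)\iff\beta\in B(a\cdot\eta)\iff\beta a\in B(\eta).\qedhere
\]
\end{proof}

\begin{theorem}[{cf.\ \cite[Theorem 3.25]{AL}}]\label{thm:rep}
Every convex subshift $\Omega\subset\mathcal C(A)$ of finite type is Kakutani equivalent to $\theta^{(E,C)}$ for a finite bipartite separated graph $(E,C)$ with $|C_u|\le2$ for all $u\in E^{0,0}$.

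More precisely, the clopen set $Y=\bigsqcup_{v\in E^{0,1}}\Omega(E,C)_v$ is full, and there are a homeomorphism $\varphi\colon Y\to\Omega$ and a homomorphism $\Phi\colon\F(E^1)\to\F(A)$ such that $\Phi\times\varphi$ restricts to an isomorphism $\mathcal G(Y)\to\mathcal G(\Omega)$ of topological groupoids.
\end{theorem}

\begin{proof}
For any $(E,C)$, a point outside $Y$ contains a letter $e^{-1}$, which moves it into $Y$. So $Y$ is full. Assume first that $\{1\}\notin\Omega$, and use Construction~\ref{con:graph}.

We construct the inverse of $\varphi$. For $\xi\in\Omega$ and a reduced word $\alpha=a_n\cdots a_1\in\xi$, put $B_k:=((a_k\cdots a_1).\xi)^R$ for $0\le k\le n$, and
\[
\lambda_\xi(\alpha):=[B_n,a_n^{-1}]^{-1}[B_{n-1},a_n]\cdots[B_1,a_1^{-1}]^{-1}[B_0,a_1].
\]
This word is reduced because $\alpha$ is. Let $\psi(\xi)$ consist of all right segments of the words $\lambda_\xi(\alpha)$, $\alpha\in\xi$. Thus $\psi(\xi)$ is the tree $\xi$ with each edge cut in two. Its local configuration at $\lambda_\xi(\alpha)$ is $s^{-1}(B_n)$. At the preceding segment it is $\{[B_{n-1},a_n]^{-1},[B_n,a_n^{-1}]^{-1}\}$, which has the form (c2) by \eqref{eq:match}. Hence $\psi(\xi)\in Y$. By this description and \eqref{eq:move}, the words acting on $\psi(\xi)$ are exactly the $\alpha\in\xi$, and
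\begin{equation}\label{eq:lift}
\alpha\cdot\psi(\xi)=\lambda_\xi(\alpha).\psi(\xi).
\end{equation}
In particular, $\varphi(\psi(\xi))=\xi$.

Conversely, let $\eta\in Y$ and $\xi:=\varphi(\eta)$. By \eqref{eq:equiv} and Lemma~\ref{lem:tile},
\[
(\alpha.\xi)^R=B(\alpha\cdot\eta)\qquad(\alpha\in\xi).
\]
So $\xi\in\Omega$ by \eqref{eq:step}, and the moves \eqref{eq:move} by which $\alpha$ acts on $\eta$ multiply to $\lambda_\xi(\alpha)$. It follows that $\psi(\xi)\subset\eta$. No set of the form (c1) or (c2) properly contains another, so $\psi(\xi)$ and $\eta$ have the same local configuration at every element of $\psi(\xi)$. By convexity, $\psi(\xi)=\eta$.

Thus $\psi\colon\Omega\to Y$ is a bijection with inverse $\varphi$. It is continuous, since $\psi(\xi)^{2n}$ depends only on $\xi^{n+R}$, and so it is a homeomorphism by compactness.

Define $\Phi([B,a]):=a$ and $\Phi([B,a^{-1}]):=1$ for $a\in A$. Then $\Phi(\lambda_\xi(\alpha))=\alpha$. The elements of $\mathcal G(Y)$ are precisely the pairs $(\lambda_\xi(\alpha),\psi(\xi))$ with $\alpha\in\xi\in\Omega$. Therefore $\Phi\times\varphi$ maps $\mathcal G(Y)$ bijectively onto $\mathcal G(\Omega)$. Its inverse is continuous, because $\lambda_\xi(\alpha)$ is locally constant in $\xi$. It respects sources and ranges by \eqref{eq:lift} and \eqref{eq:equiv}, and it respects products because $\Phi$ is a homomorphism.

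Finally, suppose that $\{1\}\in\Omega$. This point contributes one isolated unit to $\mathcal G(\Omega)$ and nothing else. Its complement is of finite type, being obtained by also forbidding the $1$-ball $\{1\}$. Take the graph of the complement (the empty graph if the complement is empty), add a component consisting of a single edge $e$, and put $\Phi(e):=1$. This adds exactly one isolated unit to $\mathcal G(Y)$, at the point $\{1,e\}$, which we send to $\{1\}$.
\end{proof}

\begin{example}
In \cite[Example 3.27]{AL}, we have $A=\{a,b\}$ and $R=1$, and the tiles are $u=\{1,a^{\pm1},b^{\pm1}\}$ and $v=\{1,a^{\pm1},b\}$. Here a face is determined by its letter, so $E^{0,0}$ has two vertices. Their separations are
\[
\big\{\{[u,a],[v,a]\},\{[u,a^{-1}],[v,a^{-1}]\}\big\}
\quad\text{and}\quad
\big\{\{[u,b],[v,b]\},\{[u,b^{-1}]\}\big\}.
\]
This graph has $4$ vertices and $7$ edges, while the one in \cite{AL} has $8$ and $12$.
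\end{example}

\section{The lattice of induced ideals}\label{sect:ideals}

Now let $(E,C)$ be any finite bipartite separated graph, and write $\Omega:=\Omega(E,C)$ and $\F:=\F(E^1)$. We first recall the objects involved.

\begin{definition}[\cite{AE,AG,AL}]
The graph $(E_1,C^1)$ has $E_1^{0,0}:=E^{0,1}$, and $E_1^{0,1}$ has one vertex $v(\bx)$ for each transversal $\bx$ of $(E,C)$. For each $x\in\bx$ there is an edge $e(\bx,x)$ from $v(\bx)$ to $s(x)$. The colours are the sets
\[
X(x):=\{e(\bx,x):\bx\ni x\}\qquad(x\in E^1).
\]
Iterating from $(E_0,C^0):=(E,C)$ gives graphs $(E_n,C^n)$. Their union, glued along $E_n^{0,1}=E_{n+1}^{0,0}$, is the \emph{separated Bratteli diagram} $(F_\infty,D^\infty)$.

A set $H\subset F_\infty^0$ is \emph{hereditary and saturated} if
\begin{equation}\label{eq:hs}
v\in H\iff s(X)\subset H\qquad(v\in F_\infty^0,\ X\in D^\infty_v).
\end{equation}
These sets form a lattice $\mathcal H(F_\infty,D^\infty)$. The abelian monoid $M(F_\infty,D^\infty)$ has generators $m_v$ and relations $m_v=\sum_{e\in X}m_{s(e)}$, for the same $v$ and $X$. We write $\mathcal L(M)$ for the lattice of \emph{order ideals} of a monoid $M$, that is, submonoids containing all summands of their elements.
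\end{definition}

\begin{definition}
An \emph{$(E,C)$-system} is a set $W=\bigsqcup_{v\in E^0}W_v$, with empty pieces allowed, together with injections $\theta_e\colon W_{s(e)}\to W_{r(e)}$ for $e\in E^1$, such that
\begin{equation}\label{eq:system}
W_u=\bigsqcup_{e\in X}\theta_e(W_{s(e)})\qquad(u\in E^{0,0},\ X\in C_u).
\end{equation}
\end{definition}

The space $\Omega$ is such a system, with pieces $\Omega_v=\Omega(E,C)_v$ and $\theta_e(\xi)=e.\xi$. In any system, the letters acting on a point of $W_v$ form a set of type (c1) or (c2) belonging to $v$. By \eqref{eq:equiv}, the itinerary map therefore satisfies
\begin{equation}\label{eq:morphism}
\iota(W_v)\subset\Omega_v\quad\text{and}\quad\iota\circ\theta_e=\theta_e\circ\iota\ \text{ on }W_{s(e)}.
\end{equation}

\begin{lemma}\label{lem:resolve}
Every $(E,C)$-system $W$ becomes an $(E_1,C^1)$-system if we keep the pieces indexed by $E^{0,1}$ and put
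\begin{equation}\label{eq:resolve}
W_{v(\bx)}:=\bigcap_{x\in\bx}\theta_x(W_{s(x)}),\qquad
\theta_{e(\bx,x)}:=\theta_x^{-1}|_{W_{v(\bx)}}.
\end{equation}
Moreover, $\theta_x^{-1}$ is the union of the maps $\theta_e$, $e\in X(x)$, and every $(E_1,C^1)$-system arises in this way.
\end{lemma}

\begin{proof}
As $\bx$ runs over the transversals at $u$, the sets $W_{v(\bx)}$ form the common refinement of the partitions \eqref{eq:system}. Those with $x\in\bx$ partition $\theta_x(W_{s(x)})$. This proves all but the last claim.

Given an $(E_1,C^1)$-system, let $W_u$ be the union of the $W_{v(\bx)}$ over the transversals at $u$. The maps $\theta_e$, $e\in X(x)$, combine to a bijection $\bigsqcup_{\bx\ni x}W_{v(\bx)}\to W_{s(x)}$. Let $\theta_x$ be its inverse. Then \eqref{eq:system} and \eqref{eq:resolve} hold, since a transversal has exactly one edge of each colour.
\end{proof}

Applying the lemma repeatedly to $\Omega$, we obtain clopen sets $\Omega_v$ and homeomorphisms $\theta_e$ between clopen sets, for all vertices and edges of $F_\infty$. These are the sets $\Omega(E,C)_v$ of \cite{AE,AL}: formula \eqref{eq:resolve} is the set-theoretic form of the connecting homomorphisms of \cite[Theorem 5.1]{AE}. We call the $\Omega_v$ with $v\in E_n^0$ the \emph{$n$-pieces}, and the $\theta_e^{\pm1}$ with $e\in E_n^1$ the \emph{$n$-moves}. The $n$-pieces partition $\Omega$, and the $(n+1)$-pieces refine them. By Lemma~\ref{lem:resolve} and induction:
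\begin{enumerate}
\item[($*$)] every $n$-move is a restriction of the action of a letter of $\F$, and the action of every letter is a union of $n$-moves.
\end{enumerate}

\begin{lemma}\label{lem:basis}
The sets $\Omega_v$, $v\in F_\infty^0$, are non-empty and form a basis of $\Omega$.
\end{lemma}

\begin{proof}
Let $v\in E_n^0$. There is an $(E_n,C^n)$-system $W$ whose pieces are all countably infinite: for each $X\in C^n_u$, just cut $W_u$ into $|X|$ infinite parts. By Lemma~\ref{lem:resolve}, it comes from an $(E,C)$-system. The itinerary map of the latter satisfies \eqref{eq:morphism}, and these conditions pass from each level to the next by \eqref{eq:resolve}. Hence $\emptyset\ne\iota(W_v)\subset\Omega_v$.

For the second claim, it suffices to show that points $\xi,\eta$ in the same $n$-piece have the same $n$-ball. This is trivial for $n=0$. If $\xi$ and $\eta$ lie in the same $(n+1)$-piece, then by \eqref{eq:resolve} the same $n$-moves are defined at both, and each such move takes them into a common $n$-piece. By ($*$) and induction, $\xi$ and $\eta$ contain the same letters $a$, and $(a.\xi)^n=(a.\eta)^n$ for each of them. Thus $\xi^{n+1}=\eta^{n+1}$.
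\end{proof}

\begin{proposition}\label{prop:open}
The map $H\mapsto U_H:=\bigcup_{v\in H}\Omega_v$ is a lattice isomorphism from $\mathcal H(F_\infty,D^\infty)$ onto the lattice of open invariant subsets of $\Omega$. Its inverse is $U\mapsto H_U:=\{v:\Omega_v\subset U\}$.
\end{proposition}

\begin{proof}
Both maps preserve inclusions. If $U$ is open and invariant, then $H_U$ satisfies \eqref{eq:hs} by \eqref{eq:system} and ($*$), and $U_{H_U}=U$ by Lemma~\ref{lem:basis}.

Let $H$ be hereditary and saturated. Any $v\in H$ lies in $E_n^{0,0}$ for some $n$. The only $n$-moves defined at points of $\Omega_v$ are then the $\theta_e^{-1}$ with $r(e)=v$, and they land in $\Omega_{s(e)}\subset U_H$. So $U_H$ is invariant by ($*$).

It remains to show that $\Omega_v\subset U_H$ implies $v\in H$. Using \eqref{eq:hs} twice, a vertex $u\in E_n^{0,0}$ lies in $H$ if and only if $v(\bx)\in H$ for all transversals $\bx$ at $u$. These vertices index the $(n+1)$-pieces into which $\Omega_u$ splits, while the pieces indexed by $E_n^{0,1}$ stay unchanged. Since all pieces are non-empty, induction gives, for $u\in E_k^0$ and $n\ge k$,
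\begin{equation}\label{eq:desc}
u\in H\iff w\in H\text{ for all }w\in E_n^0\text{ with }\Omega_w\subset\Omega_u.
\end{equation}
If $\Omega_v\subset U_H$, then by compactness finitely many $\Omega_{u_i}$ with $u_i\in H$ cover $\Omega_v$. For large $n$, every $n$-piece $\Omega_w\subset\Omega_v$ meets some $\Omega_{u_i}$, and is therefore contained in it. Applying \eqref{eq:desc} to $u_i$ gives $w\in H$, and applying it to $v$ gives $v\in H$.
\end{proof}

We now pass to the algebras. Let $K$ be a field with involution, and let $C_K(\Omega)$ be the algebra of locally constant functions $\Omega\to K$. Recall from \cite{AE} (see Corollary 6.12 there) that
\[
\Lab_K(E,C)=C_K(\Omega)\rtimes\F,\qquad
\mathcal O^{(r)}(E,C)=C(\Omega)\rtimes_{(r)}\F,
\]
where $(r)$ indicates either the full or the reduced version. Ideals of C*-algebras are taken to be closed. An ideal $J$ of a crossed product $D\rtimes_{(r)}\F$ is \emph{induced} if $J=(J\cap D)\rtimes_{(r)}\F$, and $\Ind$ denotes the lattice of these ideals.

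We use the following general fact \cite[Propositions 21.12 and 21.15, Theorem 21.18]{Exel}. If a discrete group $G$ acts partially on a C*-algebra $D$, and $I$ is an invariant ideal, then
\begin{equation}\label{eq:exact}
0\to I\rtimes G\to D\rtimes G\to(D/I)\rtimes G\to0
\end{equation}
is exact. The same holds for reduced crossed products when $G$ is exact, as free groups are \cite[Chapter 5]{BO}.

\begin{theorem}[{cf.\ \cite[Theorem 4.7]{AL}}]\label{thm:ideals}
For every finite bipartite separated graph $(E,C)$, there are lattice isomorphisms
\begin{align*}
\Ind(\Lab_K(E,C))&\cong\Ind(\mathcal O^{(r)}(E,C))\\
&\cong\mathcal L(M(F_\infty,D^\infty))\cong\mathcal H(F_\infty,D^\infty).
\end{align*}
If $I(H)$ is the ideal corresponding to $H\in\mathcal H(F_\infty,D^\infty)$, and $Z:=\Omega\setminus U_H$, then
\[
\Lab_K(E,C)/I(H)\cong C_K(Z)\rtimes\F,\qquad
\mathcal O^{(r)}(E,C)/I(H)\cong C(Z)\rtimes_{(r)}\F .
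\]
\end{theorem}

\begin{proof}
Let $D$ be $C_K(\Omega)$ or $C(\Omega)$. Its ideals correspond bijectively to the open sets $U\subset\Omega$, through $D_U:=\{g\in D:g=0\text{ outside }U\}$. If $J$ is an ideal of the crossed product and $J\cap D=D_U$, then conjugating by the partial isometries of the edges and their adjoints shows that $U$ is invariant. Conversely, for invariant $U$, the ideal $D_U\rtimes_{(r)}\F$ meets $D$ in $D_U$, as one sees by taking the coefficient at $1\in\F$. So in all three algebras the induced ideals correspond to the open invariant sets. By Proposition~\ref{prop:open}, they correspond to the sets $H$, with $I(H)=D_{U_H}\rtimes_{(r)}\F$.

The C*-algebraic quotients are given by \eqref{eq:exact}. In the algebraic case, restricting coefficients to $Z$ is a homomorphism with kernel $I(H)$. It is onto, since a locally constant function on a closed subset of a compact zero-dimensional space has a locally constant extension.

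For completeness we prove the last isomorphism, which is \cite[Corollary 6.10]{AG}. An order ideal $N$ is generated by the $m_v$ that it contains, and $\{v:m_v\in N\}$ satisfies \eqref{eq:hs}. Conversely, given $H$, send $m_v$ to $0$ if $v\in H$ and to $\infty$ otherwise. By \eqref{eq:hs}, this defines a homomorphism into the additive monoid $\{0,\infty\}$. The preimage of $0$ is an order ideal which contains $m_v$ exactly when $v\in H$. Hence $N\mapsto\{v:m_v\in N\}$ is an order isomorphism onto $\mathcal H(F_\infty,D^\infty)$.
\end{proof}

\end{document}
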